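\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newcommand{\e}{\boldsymbol{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Mp}{\mathrm{Mp}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\dv}{\operatorname{div}}

\title{One Hecke Relation Characterizes Borcherds Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borcherds asked how his regularized theta lift behaves under Hecke operators. We first show that, for any even lattice and any prime, each Hecke operator of the orthogonal group acts on lifts, up to an additive constant, through an explicit operator on vector-valued modular forms. The prime $2$ and the primes dividing the level are included. We then show that this behaviour singles out Borcherds products. On a lattice of signature $(2,n)$, $n\geq3$, that splits two hyperbolic planes, a meromorphic modular form is a Borcherds product if and only if it satisfies a certain three-term Hecke relation at one prime, which may be chosen freely. The same holds for any one of the multiplicative symmetries of Heim and Murase. At a prime not dividing the discriminant, the Borcherds products are exactly the forms annihilated by a non-zero Hecke operator.
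\end{abstract}

\section{Introduction}

Automorphic forms that are lifted from a smaller group usually reveal their origin through Hecke operators. For instance, the Hecke eigenvalues at one prime decide whether a Siegel eigenform of degree two is a Saito--Kurokawa lift \cite{FPRS}.

Borcherds products \cite{Bo} are lifts of a different kind. They form a multiplicative group, the Hecke operators act on them by products of translates, and there are no eigenvalues to inspect. In \cite[Problem~16.5]{Bo} Borcherds asked how his correspondence behaves under Hecke operators. This has been worked out in low dimensions \cite{GN,Gu,JKK,KS}. In the opposite direction, Heim and Murase \cite{HM1,HM2} found an infinite family of Hecke-type identities satisfied by Borcherds products. They proved that a holomorphic form satisfying all of them is a Borcherds product.

In this paper we describe the action of the Hecke operators of the orthogonal group on the lift, for all lattices and all primes. We then prove that a single Hecke relation is enough to recognize a Borcherds product.

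The proofs have two ingredients. Hecke operators can be moved across the pairing of a vector-valued modular form with Siegel theta functions, and this reduces the first problem to a statement about $p$-adic orbits. For the second, we use that a component of the divisor of a modular form has very few symmetries unless it is a Heegner divisor.

\subsection{Summary of results}

Let $L$ be an even lattice with quadratic form $q$ and discriminant group $A=L'/L$. For a prime $p$, let $\mathcal H_p$ be the Hecke ring of $\mathrm O(L\otimes\Q_p)$ with respect to the discriminant kernel.

\subsubsection{Hecke operators and the theta lift}

Let $f=\sum c_\mu(t)\e(t\tau)e_\mu$ be a weakly holomorphic form for the Weil representation, and let $\Phi_L(f)$ be its regularized lift. To each $T\in\mathcal H_p$ we attach finitely many periodic integer-valued functions $h^j_{\mu\nu}$, obtained by counting lattices. We put (Definition~\ref{d:T})
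\[
\mathcal T f=\Av\sum_{j,\mu,\nu,t}p^{jw}\,h^j_{\mu\nu}(t)\,c_\mu(t)\,\e(p^{2j}t\tau)\,e_\nu .
\]
Here $\Av$ is the average over $\Mp_2(\Z)$, and $w=2$ in the case of Borcherds products. We prove that (Theorem~\ref{t:commute})
\[
T\Phi_L(f)=\Phi_L(\mathcal Tf)+\text{constant}.
\]
There is no condition on $p$, and $L$ need not split a hyperbolic plane.

\subsubsection{Characterization of Borcherds products}

Now let $L$ have signature $(2,n)$, $n\geq3$, and split two hyperbolic planes. Let $T_1,T_2\in\mathcal H_p$ be the double cosets of the isometries that act by $\mathrm{diag}(p,p^{-1})$ on one plane and on both planes, and let $d_1,d_2$ be their degrees. We write $\doteq$ for equality up to a non-zero constant factor. Consider the relation
\begin{equation}\label{e:R}
(F|T_2)^{pd_1}\,F^{d_1d_2}\doteq(F|T_1)^{(p+1)d_2},
\end{equation}
and, in tube domain coordinates, the Heim--Murase symmetry
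\begin{equation}\label{e:HM}
\prod_{\substack{ad=N\\ b\bmod d}}F\Big(\frac{a\tau+b}{d},\frac{\sqrt N}{d}z,\omega\Big)\doteq
\prod_{\substack{ad=N\\ b\bmod d}}F\Big(\tau,\frac{\sqrt N}{d}z,\frac{a\omega+b}{d}\Big).
\end{equation}
Borcherds products satisfy both, for all $p$ and $N$. Conversely (Theorem~\ref{t:main}), a non-zero meromorphic modular form $F$ is a Borcherds product as soon as one of the following holds:
\begin{itemize}\itemsep=0pt
\item \eqref{e:HM} holds for one integer $N\geq2$;
\item \eqref{e:R} holds for one prime $p$;
\item $F|T$ is constant for one non-zero $T\in\mathcal H_p$ with $p\nmid|A|$.
\end{itemize}
The prime, or the integer $N$, need not be large in terms of $F$. For Siegel modular forms of degree two, \eqref{e:R} amounts to
\[
\big(F|T_1(p^2)\big)\,F^{(p+1)(p^2+1)}\doteq\big(F|T(p)\big)^{p+1}.
\]

\subsection{Comparison to other work}

\subsubsection{Commutation relations}

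Guerzhoy \cite{Gu}, Jeon--Kang--Kim \cite{JKK} and Kim--Shin \cite{KS} prove Hecke equivariance of Borcherds products in signature $(2,1)$. Gritsenko and Nikulin \cite{GN} treat paramodular groups. At primes not dividing the level, the underlying identity of theta functions is the commutation relation of Eichler \cite{Ei} and Rallis \cite{Ra}, and we claim nothing new about it.

Proposition~\ref{p:span} is a statement of the type proved for odd $p$, and for general dual pairs, by Howe and Waldspurger \cite{MVW,Wa}. Our proof is elementary and includes $p=2$. Hecke operators on vector-valued forms were constructed by Bruinier--Stein \cite{BS} and Bouchard--Creutzig--Joshi \cite{BCJ}. We use the device of \cite{BCJ} of rescaling Siegel theta functions and reading off the operator from the pairing. Our theorem passes from the orthogonal group to vector-valued forms. We do not assert that every Hecke operator on vector-valued forms arises in this way at a bad prime.

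\subsubsection{The work of Heim and Murase}

The necessity of \eqref{e:HM} is due to Heim and Murase \cite{HM1}. Their converse \cite{HM2} concerns holomorphic forms and uses the symmetries at all primes. Heim, Kaiser and Murase \cite{HKM} showed that one symmetry characterizes modular curves in a product of two $j$-lines. We know of no earlier result of this kind for $n\geq3$.

The use of monodromy to detect special subvarieties comes from work on the Andr\'e--Oort conjecture, in particular that of Edixhoven and Yafaev \cite{EY}, where the prime is chosen large in terms of the subvariety. The final step, from Heegner divisors to Borcherds products, is Bruinier's converse theorem \cite{Br}.

\subsection{Outline}

Section~\ref{s:pre} fixes notation. Section~\ref{s:lift} proves the commutation theorem. Section~\ref{s:div} studies divisors that satisfy a Hecke relation, for an arbitrary arithmetic group. Section~\ref{s:2U} treats lattices with two hyperbolic planes.

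\section{Preliminaries}\label{s:pre}

\subsection{Lattices and Siegel theta functions}

Let $L$ be an even non-degenerate lattice of signature $(b^+,b^-)$ with $b^+>0$. Put $q(x)=\frac12(x,x)$, $V=L\otimes\Q$ and $\e(t)=\exp(2\pi it)$. The Weil representation $\rho_L$ of $\Mp_2(\Z)$ on $\C[A]$ has finite image. It is unitary for the inner product $\langle\cdot,\cdot\rangle$ in which the standard basis $e_\mu$ is orthonormal.

Fix a polynomial $P$ on $\R^{b^+,b^-}$, homogeneous of degree $(m^+,m^-)$. Put $P_y=\exp(-\nabla^2/8\pi y)P$, where $y=\operatorname{Im}\tau$. For an isometry $v\colon V\otimes\R\to\R^{b^+,b^-}$, let $\lambda_\pm$ be the positive and negative parts of a vector $\lambda$. If $\varphi$ is a bounded function on $V$ supported on a lattice, we set
\[
\theta(\tau;\varphi)=y^{b^-/2+m^-}\sum_{\lambda\in V}\varphi(\lambda)\,P_y(v\lambda)\,\e\big(\tau q(\lambda_+)+\bar\tau q(\lambda_-)\big).
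\]
We also put
\[
k=\tfrac12(b^+-b^-)+m^+-m^-,\qquad \kappa=b^-+m^--m^+,\qquad w=\kappa+2k .
\]
For rational $a>0$ and $b$, the definition gives
\begin{equation}\label{e:scale}
\theta(\tau;\e(bq)\varphi)=\theta(\tau+b;\varphi),\qquad
\theta(\tau;\varphi(a\,\cdot))=a^{\kappa}\,\theta(\tau/a^2;\varphi).
\end{equation}
Write $\theta_\mu=\theta(\,\cdot\,;\one_{L+\mu})$. By \cite[Theorem~4.1]{Bo}, $\Theta_L=\sum_\mu\theta_\mu e_\mu$ is modular of weight $k$ and type $\rho_L$.

\subsection{The regularized lift and Borcherds products}

For an $\SL_2(\Z)$-invariant function $u$ on the upper half-plane $\mathbb H$, let $I(u)$ be the constant term at $s=0$ of the continuation of
\[
\lim_{Y\to\infty}\int_{\mathcal F_Y}u\,y^{-s}\,\frac{dx\,dy}{y^2},
\]
where $\mathcal F_Y$ is the standard fundamental domain truncated at height $Y$. If $u$ is only invariant under a subgroup of finite index, we first replace it by its average over $\SL_2(\Z)$. The lift of a weakly holomorphic form $f$ of weight $k$ and type $\rho_L$ is the function of $v$ given by
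\[
\Phi_L(f)=I\big(\langle f,\Theta_L\rangle y^k\big).
\]
We call $v$ \emph{generic} if $\lambda_+\neq0$ for all non-zero $\lambda\in V$. Generic points are dense.

Suppose now that the signature is $(2,n)$ with $n\geq3$, and that $P=1$. Let $\D$ be a component of $\{[Z]\in\mathbb P(V\otimes\C):(Z,Z)=0,\ (Z,\bar Z)>0\}$, and let $G\subset\mathrm O(V\otimes\R)$ be its stabilizer. Modular forms on $\D$ will be non-zero and meromorphic, of rational weight, with a multiplier system of finite order. We view them as homogeneous functions on the universal cover of the cone over $\D$, so that $F\circ g$ is defined up to a constant for $g\in G$. By the Koecher principle,
\begin{equation}\label{e:koecher}
\dv F_1=\dv F_2\quad\Longrightarrow\quad F_1\doteq F_2
\end{equation}
for forms on a common arithmetic group.

A divisor on $\D$ is \emph{special} if all of its components have the form $\lambda^\perp$ with $\lambda\in V$. Put
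\begin{equation}\label{e:Z}
Z_L(f)=\frac12\sum_{\mu\in A}\ \sum_{q(\lambda)<0}\one_{L+\mu}(\lambda)\,c_\mu(q(\lambda))\,\lambda^\perp .
\end{equation}
This divisor, with complex coefficients, records the logarithmic singularities of $\Phi_L(f)$ \cite[Theorem~6.2]{Bo}. If $c_\mu(t)\in\Z$ for $t<0$, it is the divisor of a modular form $\Psi_L(f)$; see \cite[Theorem~13.3]{Bo} and \cite[Theorem~3.22]{Br}. We call the constant multiples of these forms the \emph{Borcherds products} for $L$.

\subsection{Hecke operators}

Let $(H,\Lambda)$ be a Hecke pair, that is, a group and a subgroup such that each double coset is a finite union of cosets. An element $T=\sum n_i\,\Lambda h_i$ of the Hecke ring acts on functions on $\Lambda\backslash H$ by
\[
(T\phi)(h)=\sum_i n_i\,\phi(h_ih).
\]

\begin{lem}\label{l:inj}
Suppose that the Hecke ring of $(H,\Lambda)$ has no zero divisors. If $T\neq0$, and $\phi\colon\Lambda\backslash H\to\Z$ is non-zero and finitely supported, then $T\phi\neq0$.
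\end{lem}

\begin{proof}
Assume that $T\phi=0$. Since $T$ commutes with right translations, we may assume that $\phi(1)\neq0$. The function $\phi$ has finitely many right translates under $\Lambda$, all with the same value at $1$. Their sum $\psi$ is a non-zero element of the Hecke ring, and $T\psi=0$. But $T\psi$ is the product of $\psi$ with the image of $T$ under inversion. This is a contradiction.
\end{proof}

Let $L$ again have any signature. For a prime $p$, write $L_p=L\otimes\Z_p$, $V_p=V\otimes\Q_p$, and
\[
G_p=\mathrm O(V_p),\qquad K_p=\{g\in G_p:(g-1)L_p'\subseteq L_p\}.
\]
Let $\mathcal H_p$ be the Hecke ring of $(G_p,K_p)$. For $g\in G_p$ and $\mu\in A$, let $\varphi^g_\mu$ be the indicator function of
\[
\{x\in V:\ gx\in L_p+\mu,\ \text{and}\ x\in L_\ell+\mu\ \text{for all primes}\ \ell\neq p\}.
\]
These sets are the cosets of an even lattice $g^{-1}L$ in its dual, and they identify its discriminant form with $A$. So $\Phi_{g^{-1}L}(f)$ is defined, and depends only on $K_pg$.

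\begin{Def}
For $T=\sum n_iK_pg_i\in\mathcal H_p$ we put
\[
T\Phi_L(f)=\sum_i n_i\,\Phi_{g_i^{-1}L}(f),\qquad \varphi^T_\mu=\sum_i n_i\,\varphi^{g_i}_\mu .
\]
\end{Def}

If the $g_i$ are rational and lie in $K_\ell$ for all $\ell\neq p$, then $T\Phi_L(f)$ is the usual sum of translates of $\Phi_L(f)$.

\section{Hecke operators and the theta lift}\label{s:lift}

\subsection{Functions invariant under the discriminant kernel}

We need a form of Witt's theorem, in the spirit of Kneser \cite{Kn}. The isometry in the proof is written in Wall's parametrization \cite{Wall}.

\begin{lem}\label{l:witt}
Let $x,x'\in L_p'\setminus pL_p'$ satisfy $x-x'\in L_p$ and $q(x)=q(x')$. Then $x'\in K_px$.
\end{lem}

\begin{proof}
Put $r=x-x'$, so that $(x,r)=q(r)$. If $q(r)$ is a unit, the reflection in $r$ lies in $K_p$ and sends $x$ to $x'$.

Suppose that $q(r)\in p\Z_p$. Both $x$ and $x'$ define non-zero linear forms on $L_p/pL_p$. A vector space is not the union of two proper subspaces, so there is $u\in L_p$ for which $a=(x,u)$ and $a'=(x',u)$ are units. The matrix
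\[
B=\begin{pmatrix}q(r)&-a'\\ a&q(u)\end{pmatrix}
\]
then lies in $\mathrm{GL}_2(\Z_p)$. Since $a-a'=(r,u)$, we have $\xi^tB\xi=q(\xi_1r+\xi_2u)$ for all $\xi\in\Q_p^2$. For $z\in V_p$ define
\[
g(z)=z-\xi_1r-\xi_2u,\qquad\text{where}\quad B\xi=\big((z,r),(z,u)\big)^t .
\]
Then $q(gz)=q(z)-\xi^tB\xi+\xi^tB\xi=q(z)$. If $z\in L_p'$ then $\xi\in\Z_p^2$, so $g\in K_p$. For $z=x$ we have $\xi=(1,0)^t$, and hence $gx=x'$.
\end{proof}

\begin{Prop}\label{p:span}
Let $\psi\colon V_p\to\Z$ be locally constant, compactly supported and $K_p$-invariant. Then $\psi$ is a finite sum of functions
\[
x\mapsto h(q(x))\,\one_{L_p+\nu}(p^jx),
\]
with $j\in\Z$, $\nu\in L_p'/L_p$ and $h\colon\Q_p\to\Z$ locally constant.
\end{Prop}

\begin{proof}
After subtracting $\psi(0)\one_{L_p}$, we may assume that $\psi$ vanishes near $0$. The set $V_p\setminus\{0\}$ is the disjoint union of the $K_p$-stable compact open sets
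\[
X_{j,\nu}=\{x:\ p^jx\in(L_p+\nu)\setminus pL_p'\},
\]
and finitely many of them meet the support of $\psi$. So we may assume that $\psi$ is supported on one set $X=X_{j,\nu}$.

By Lemma~\ref{l:witt}, $\psi$ is constant on the fibres of $q|_X$. The finitely many level sets of $\psi|_X$ therefore have disjoint compact images under $q$. It follows that $\psi=h(q)\one_X$ for a locally constant $h$. Finally,
\[
\one_X(x)=\one_{L_p+\nu}(p^jx)-\sum_{p\nu'=\nu}\one_{L_p+\nu'}(p^{j-1}x).\qedhere
\]
\end{proof}

\begin{Cor}\label{c:h}
Let $T\in\mathcal H_p$. There are functions $h^j_{\mu\nu}\colon\Q\to\Z$, for $j\in\Z$ and $\mu,\nu\in A$, almost all zero, such that
\begin{equation}\label{e:h}
\varphi_\mu^T(x)=\sum_{j,\nu}h^j_{\mu\nu}(q(x))\,\one_{L+\nu}(p^jx)\qquad(x\in V).
\end{equation}
Each $h^j_{\mu\nu}$ is supported on $q(\mu)+\Z$ and has a power of $p$ as a period.
\end{Cor}

\begin{proof}
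The function $\psi(x)=\sum n_i\one_{L_p+\mu}(g_ix)$ is $K_p$-invariant, so Proposition~\ref{p:span} applies to it. Multiply the resulting identity by the indicator function of the conditions $x\in L_\ell+\mu$ for $\ell\neq p$. These conditions say that $p^jx\in L_\ell+p^j\mu$, so we obtain \eqref{e:h}.

The left side of \eqref{e:h} vanishes unless $q(x)\in q(\mu)+\Z$, so we may replace each $h$ by zero outside this set. The set is relatively compact in $\Q_p$, which gives the periodicity.
\end{proof}

\begin{Rem}
The proof computes the $h^j_{\mu\nu}$ from the numbers $\psi(x)$. For example, let $L$ have rank $m\geq3$, let $p\nmid|A|$, and let $T$ be the sum over the $p$-neighbours of $L$. Let $\iota(t)$ be the number of isotropic lines in $L/pL$ orthogonal to a given non-zero vector with $q\equiv t$. Then
\[
\psi(x)=\one_{\Z_p}(q(x))\one_{L_p}(px)+\big(\iota(q(x))-1\big)\one_{L_p}(x)+p^{m-2}\one_{L_p}(x/p),
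\]
which is Eichler's commutation relation.
\end{Rem}

\subsection{Change of variables in the regularized integral}

\begin{lem}\label{l:reg}
Let $\phi$ be a scalar weakly holomorphic form of weight $k$ for a subgroup of finite index in $\Mp_2(\Z)$. Put $u=\phi\,\bar\theta_\nu\,y^k$, and let $\alpha\in\SL_2(\Q)$. For generic $v$, the integrals $I(u)$ and $I(u\circ\alpha)$ exist, and their difference does not depend on $v$.
\end{lem}

\begin{proof}
Choose a torsion-free subgroup $\Gamma'\subset\SL_2(\Z)$ of finite index that fixes $u$ for all $v$ and satisfies $\alpha^{-1}\Gamma'\alpha\subset\SL_2(\Z)$. The two groups have the same covolume, and hence the same index. Put
\[
Y_1(\tau)=\max_{\gamma\in\SL_2(\Z)}\operatorname{Im}\gamma\tau,\qquad Y_2=Y_1\circ\alpha^{-1}.
\]
Up to a common factor, $I(u)$ and $I(u\circ\alpha)$ are the constant terms of the integrals of $uY_1^{-s}$ and $uY_2^{-s}$ over $\Gamma'\backslash\mathbb H$. Near the cusps these integrals are taken over horocycles first. A compact part contributes the same amount to both.

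Near a cusp $c$ we have $Y_2=t_cY_1$ for a constant $t_c>0$. Move $c$ to infinity by an element of $\SL_2(\Z)$. Then $u$ becomes a finite sum of functions of the same shape. The mean value in $x$ of such a function, if its first factor has Fourier coefficients $a(t)$, is
\[
y^{b^+/2+m^+}\sum_{\lambda\in L+\nu'}a(q(\lambda))\,\overline{P_y(v\lambda)}\,e^{-4\pi yq(\lambda_+)}.
\]
Here $a(t)$ vanishes for $t\ll0$ and is $O(e^{C\sqrt t})$ for large $t$. As $v$ is generic, the terms with $\lambda\neq0$ add up to an exponentially decreasing function of $y$. The term $\lambda=0$ is a finite sum of powers of $y$, independent of $v$.

So the contribution $J_c(s)$ of $c$ to the first integral continues to $s=0$, with at most a simple pole whose residue is independent of $v$. The contribution to the second integral is $t_c^{-s}J_c(s)$. The two constant terms differ by $\log t_c$ times this residue.
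\end{proof}

\subsection{The commutation theorem}

Let $\phi$ be a $\C[A]$-valued weakly holomorphic form of weight $k$ for a subgroup of finite index. The functions $\rho_L(\gamma)^{-1}\phi|_k\gamma$, for $\gamma\in\Mp_2(\Z)$, are finite in number. Their mean $\Av\phi$ is weakly holomorphic of weight $k$ and type $\rho_L$.

\begin{Def}\label{d:T}
Let $T\in\mathcal H_p$, and choose $h^j_{\mu\nu}$ as in Corollary~\ref{c:h}. For a weakly holomorphic form $f=\sum c_\mu(t)\e(t\tau)e_\mu$ of weight $k$ and type $\rho_L$, we define
\[
\mathcal Tf=\Av\tilde f,\qquad
\tilde f=\sum_{j,\mu,\nu,t}p^{jw}\,h^j_{\mu\nu}(t)\,c_\mu(t)\,\e(p^{2j}t\tau)\,e_\nu .
\]
\end{Def}

To see that this makes sense, choose $M$ such that $M^{-1}\Z$ contains $q(L')$, as well as $q(p^{-j}L')$ for all $j$ that occur. On $M^{-1}\Z$ there are finite Fourier expansions $h^j_{\mu\nu}(t)=\sum_bB^{j,b}_{\mu\nu}\e(bt)$ with $b\in\Z[1/p]$. Since $h^j_{\mu\nu}$ is real,
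\begin{equation}\label{e:tilde}
\tilde f(\tau)=\sum_{j,b,\mu,\nu}p^{jw}\,\overline{B^{j,b}_{\mu\nu}}\,f_\mu(p^{2j}\tau-b)\,e_\nu .
\end{equation}
Thus $\tilde f$ is modular for a subgroup of finite index, and $\mathcal T$ is a finite sum of double coset operators of $\SL_2(\Z[1/p])$ with matrix coefficients.

\begin{Th}\label{t:commute}
For every prime $p$, every $T\in\mathcal H_p$ and every $f$, the difference
\[
T\Phi_L(f)-\Phi_L(\mathcal Tf)
\]
is constant on the set of generic $v$, and hence wherever both terms are continuous.
\end{Th}

\begin{proof}
By \eqref{e:h} and \eqref{e:scale},
\[
\theta(\tau;\varphi^T_\mu)=\sum_{j,b,\nu}B^{j,b}_{\mu\nu}\,p^{j\kappa}\,\theta_\nu\Big(\frac{\tau+b}{p^{2j}}\Big).
\]
Therefore
\[
T\Phi_L(f)=\sum_{j,b,\mu,\nu}\overline{B^{j,b}_{\mu\nu}}\,p^{j\kappa}\,
I\Big(f_\mu(\tau)\,\overline{\theta_\nu\Big(\frac{\tau+b}{p^{2j}}\Big)}\,y^k\Big).
\]
In each term we substitute $p^{2j}\tau-b$ for $\tau$, which turns $y^k$ into $p^{2jk}y^k$. By Lemma~\ref{l:reg}, the sum changes by a constant. By \eqref{e:tilde}, the new sum is $I(\langle\tilde f,\Theta_L\rangle y^k)$. As $\rho_L$ is unitary, the average of this integrand over $\SL_2(\Z)$ is $\langle\Av\tilde f,\Theta_L\rangle y^k$.
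\end{proof}

\begin{Cor}\label{c:stable}
Let $L$ be any even lattice of signature $(2,n)$, $n\geq3$. Let $f$ have integral principal part, and let $T=\sum n_iK_pg_i\in\mathcal H_p$. Then a positive power of $\prod_i\Psi_{g_i^{-1}L}(f)^{n_i}$ is a Borcherds product for $L$.
\end{Cor}

\begin{proof}
Comparing singularities in Theorem~\ref{t:commute} shows that the product has divisor $Z_L(\mathcal Tf)$. The weakly holomorphic forms have a basis with rational Fourier coefficients \cite{Mc}. Apply a $\Q$-linear projection $\C\to\Q$ to the coordinates of $\mathcal Tf$ in this basis. The resulting form $f'$ has rational coefficients, and $Z_L(f')=Z_L(\mathcal Tf)$ because this divisor is integral. Now clear the denominators of the principal part of $f'$ and use \eqref{e:koecher}.
\end{proof}

\section{Divisors that satisfy a Hecke relation}\label{s:div}

In this section $L$ is any even lattice of signature $(2,n)$, $n\geq3$. We let $\Gamma$ be any subgroup of finite index in $\mathrm O(L)\cap G$, and $D$ a $\Gamma$-invariant divisor on $\D$.

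The boundary of the Baily--Borel compactification of $\Gamma\backslash\D$ has dimension at most $1<n-1$. By the theorems of Remmert--Stein and Chow, the image of $D$ is algebraic. In particular, the irreducible components of $D$ fall into finitely many $\Gamma$-orbits.

\subsection{The stabilizer of a component}

We use two results of Hodge theory.
\begin{itemize}\itemsep=0pt
\item Let $V$ be an irreducible polarized rational Hodge structure with Hodge numbers $(1,n,1)$. Its endomorphism algebra is a number field, and if this field is $\Q$ then the Hodge group is $\mathrm{SO}(V)$ (Zarhin \cite{Za}; see also \cite[Section~3.3]{Hu}).
\item Consider a polarized variation of $\Z$-Hodge structure on a smooth connected algebraic variety. Outside a meagre set of points, the identity component of the Zariski closure of the monodromy group is a normal subgroup of the derived group of the Hodge group (Deligne and Andr\'e \cite[Theorem~1]{An}).
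\end{itemize}

\begin{Prop}\label{p:stab}
Let $C$ be an irreducible component of $D$ that is not special. Then $S=\{g\in G:gC=C\}$ is discrete, and $S\cap\Gamma$ has finite index in $S$.
\end{Prop}

\begin{proof}
We may assume that $\Gamma$ is neat. Put $\Gamma_C=S\cap\Gamma$. Let $W$ be the smooth locus of the image of $C$ in $\Gamma\backslash\D$, and let $C^0$ be the part of $C$ above $W$. Then $C^0\to W$ is a connected covering with group $\Gamma_C$. So $\Gamma_C$ is the monodromy group of the tautological variation of Hodge structure on $W$.

We first show that the Zariski closure of $\Gamma_C$ contains $\mathrm{SO}(V)$. Take a very general point $[Z]\in C^0$. As $C$ is not special, no non-zero rational vector is orthogonal to $Z$. The Hodge structure at $[Z]$ is therefore irreducible.

Suppose that it has an endomorphism that is not a rational scalar. The minimal polynomial of this endomorphism is irreducible of degree at least $2$, and $Z$ is an eigenvector. Each projectivized eigenspace has dimension at most $n/2<n-1$, so it meets $C$ in a proper analytic subset. There are only countably many such subsets, and a very general point avoids them all.

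The Hodge group is thus $\mathrm{SO}(V)$, which is almost simple since $\dim V\geq5$. By Andr\'e's theorem, either the closure of $\Gamma_C$ contains $\mathrm{SO}(V)$ or $\Gamma_C$ is finite. In the second case $\Gamma_C$ is trivial, and the quasi-projective variety $W$ embeds in the bounded domain $\D$. This is impossible.

The group $S$ is closed in $G$. Its Lie algebra is normalized by $\Gamma_C$, so it is an ideal of the simple Lie algebra $\mathfrak{so}(2,n)$. The ideal is proper, because the identity component of $G$ is transitive on $\D$. Hence $S$ is discrete, and acts properly discontinuously on $\D$.

Next, $W$ has finite volume for the invariant metric of $\D$. Indeed, take a smooth compactification of $W$ with normal crossing boundary. On each punctured polydisc, the Schwarz lemma bounds the invariant metric by a multiple of the Poincar\'e metric, which has finite volume near the origin.

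Let $S_0$ be the finite normal subgroup of $S$ that fixes $C$ pointwise. A very general point of $C^0$ has stabilizer $S_0$ in $S$. So there is a non-empty open set $U\subset C^0$ with $sU\cap U=\varnothing$ for all $s\in S\setminus S_0$. Let $s$ run over representatives of $\Gamma_CS_0\backslash S$. The sets $sU$ map injectively to $\Gamma_C\backslash C$, with disjoint images. Hence
\[
[S:\Gamma_CS_0]\operatorname{vol}(U)\leq\operatorname{vol}(W)<\infty.\qedhere
\]
\end{proof}

\subsection{The multiplicity function}

\begin{Def}
For a component $C$ of $D$ and $g\in G$, let $\phi_C(g)$ be the multiplicity of $gC$ in $D$.
\end{Def}

This is a function on $\Gamma\backslash G$, and $\phi_C(1)\neq0$.

\begin{Th}\label{t:mult}
Let $C$ be a component of $D$ that is not special.
\begin{enumerate}\itemsep=0pt
\item[\rm(i)] The function $\phi_C$ has finite support in $\Gamma\backslash G$.
\item[\rm(ii)] Suppose that a finite sum $\sum n_i\,g_i^{-1}D$, with $g_i\in G$, is special or zero. Then $\sum n_i\,\phi_C(g_ig)=0$ for all $g\in G$.
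\end{enumerate}
\end{Th}

\begin{proof}
Every translate $gC$ has a discrete stabilizer by Proposition~\ref{p:stab}, whereas $\lambda^\perp$ does not. So no translate of $C$ is special. Part (ii) follows, because $\sum n_i\phi_C(g_ig)$ is the multiplicity of $gC$ in $\sum n_ig_i^{-1}D$.

The translates of $C$ that occur in $D$ lie in finitely many $\Gamma$-orbits, say those of $a_1C,\dots,a_rC$. Let $S_l$ be the stabilizer of $a_lC$. The support of $\phi_C$ is $\bigcup_l\Gamma S_la_l$. By Proposition~\ref{p:stab}, applied to $a_lC$, each $\Gamma S_l$ is a finite union of cosets of $\Gamma$.
\end{proof}

\begin{Cor}\label{c:special}
Let $H$ be a subgroup of $G$, and let $\Lambda$ have finite index in $H\cap\Gamma$. Assume that $(H,\Lambda)$ is a Hecke pair whose Hecke ring has no zero divisors, and let $\sum n_i\Lambda h_i$ be a non-zero element of this ring. If $\sum n_ih_i^{-1}D$ is special or zero, then $D$ is special.
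\end{Cor}

\begin{proof}
Otherwise let $C$ be a component that is not special. A coset $\Gamma g$ meets $H$ in finitely many cosets of $\Lambda$. By Theorem~\ref{t:mult}, the restriction of $\phi_C$ to $H$ then contradicts Lemma~\ref{l:inj}.
\end{proof}

\begin{Rem}
The group $H$ need not consist of rational elements. This is needed for \eqref{e:HM}, which involves $\sqrt N$.
\end{Rem}

\section{Lattices with two hyperbolic planes}\label{s:2U}

We now take $L=\mathrm{Mat}_2(\Z)\oplus L_0$, with $q(X)=-\det X$ on the first summand, and $L_0$ even and negative definite of rank $n-2\geq1$. Let $\Gamma\subset\mathrm O(L)\cap G$ be the discriminant kernel. The point $(\tau,z,\omega)$ of the tube domain corresponds to the vector
\[
\left(\begin{pmatrix}\tau\omega+q(z)&\tau\\ \omega&1\end{pmatrix},\ z\right).
\]
Transposition on the first summand is a reflection that lies in $\Gamma$.

We use the converse theorem in the following form.

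\begin{Th}[{Bruinier \cite[Theorem~5.12]{Br}}]\label{t:bruinier}
A modular form for $\Gamma$ with special divisor is a Borcherds product for $L$.
\end{Th}

In \cite{Br} the divisor is assumed to have the shape \eqref{e:Z}, for some integers $c_\mu(t)=c_{-\mu}(t)$. Every $\Gamma$-invariant special divisor has this shape. Indeed, by Eichler's criterion \cite[Proposition~3.3]{GHS}, the $\Gamma$-orbit of a primitive vector of $L'$ is determined by its norm and its class in $A$. M\"obius inversion then gives the $c_\mu(t)$.

\subsection{The multiplicative operators}

Let $H_p$ be the group of rational elements of $G$ that lie in $K_\ell$ for all $\ell\neq p$. It contains the following isometries, extended by the identity on $L_0$:
\[
t_1X=\begin{pmatrix}pX_{11}&X_{12}\\ X_{21}&X_{22}/p\end{pmatrix},\qquad
t_2X=\begin{pmatrix}pX_{11}&pX_{12}\\ X_{21}/p&X_{22}/p\end{pmatrix}.
\]

\begin{lem}\label{l:approx}
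For every prime $p$, the map $\Gamma\backslash H_p\to K_p\backslash G_p$ is bijective. If $p\nmid|A|$, then $\mathcal H_p$ has no zero divisors.
\end{lem}

\begin{proof}
The map is injective because $H_p\cap K_p=\Gamma$. The group $K_p$ contains a reflection. It also contains $\mathrm{diag}(u,u^{-1})$ on a hyperbolic plane for each $u\in\Z_p^\times$, and this element has spinor norm $u$. The element $t_1$ has spinor norm $p$. Hence $G_p=K_p\,\Omega\,t_1^{\Z}$, where $\Omega$ is the image of $\mathrm{Spin}(V_p)$. Strong approximation for $\mathrm{Spin}(V)$ gives $\Omega\subset K_pH_p$, which proves surjectivity.

Since $K_p$ contains a reflection, restriction embeds $\mathcal H_p$ in the Hecke ring of $\mathrm{SO}(V_p)$ with respect to $K_p\cap\mathrm{SO}(V_p)$. For $p\nmid|A|$ this subgroup is hyperspecial. The Satake transform \cite{Sa} then embeds the ring in a ring of Laurent polynomials.
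\end{proof}

\begin{Def}
Write $T\in\mathcal H_p$ as $\sum n_iK_pg_i$ with $g_i\in H_p$. For a modular form $F$ for $\Gamma$ we put
\[
F|T=\prod_i(F\circ g_i)^{n_i}.
\]
For $l=1,2$, let $T_l=K_pt_lK_p$, and let $d_l$ be the number of cosets in $T_l$. We put
\[
R_p=pd_1T_2-(p+1)d_2T_1+d_1d_2\in\mathcal H_p .
\]
\end{Def}

The function $F|T$ is again a modular form for $\Gamma$, defined up to a constant. Relation \eqref{e:R} says that $F|R_p$ is constant. We have $R_p\neq0$, because the trivial double coset has coefficient $d_1d_2$.

The group $\SL_2(\R)^2$ acts on $V\otimes\R$ by $(X,z)\mapsto(\alpha X\beta^t,z)$. Let $\Lambda\subset\Gamma$ be the image of $\SL_2(\Z)^2$. Let $H$ be the image of the pairs $(\alpha/\sqrt{\det\alpha},\beta/\sqrt{\det\beta})$ with $\alpha,\beta\in\mathrm{GL}_2^+(\Q)$. The discrete group $H\cap\Gamma$ contains $\Lambda$, which is a lattice in the image of $\SL_2(\R)^2$. So $\Lambda$ has finite index in $H\cap\Gamma$.

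The Hecke ring of $(H,\Lambda)$ is the tensor square of that of $(\mathrm{PGL}_2^+(\Q),\mathrm{PSL}_2(\Z))$. It is therefore a polynomial ring, with two variables for each prime.

Let $\alpha$ run over representatives of the integral matrices of determinant $N$ modulo $\SL_2(\Z)$ on the left. We write $h_i$ for the elements $(\alpha/\sqrt N,1)$, with sign $\epsilon_i=1$, and $(1,\alpha/\sqrt N)$, with sign $\epsilon_i=-1$. Then
\[
S_N=\sum_i\epsilon_i\,\Lambda h_i
\]
is an element of this Hecke ring, and it is non-zero for $N\geq2$. Taking $\alpha$ upper triangular shows that \eqref{e:HM} is the statement that $\prod_i(F\circ h_i)^{\epsilon_i}$ is constant.

The next lemma relates $S_p$ and $R_p$. For $g\in G_p$, let $\bar T(g)\in\mathcal H_p\otimes\Q$ be the double coset of $g$ divided by its degree. It acts on functions on $K_p\backslash G_p$ by $\phi\mapsto\int_{K_p}\phi(g\sigma\,\cdot)\,d\sigma$, where $K_p$ has measure one.

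\begin{lem}\label{l:square}
For $N=p$, all the elements $h_ih_j^{-1}$ lie in $H_p$, and
\[
\sum_{i,j}\epsilon_i\epsilon_j\,\bar T\big(h_ih_j^{-1}\big)=\frac{2(p+1)}{d_1d_2}\,R_p .
\]
\end{lem}

\begin{proof}
We sort the pairs $(i,j)$ using elementary divisors. There are $2(p+1)$ pairs with $i=j$. There are $2p(p+1)$ pairs with $i\neq j$ and $\epsilon_i=\epsilon_j$. For these, $h_ih_j^{-1}$ lies in $\Lambda t_2\Lambda$ or in its conjugate under transposition. For the remaining $2(p+1)^2$ pairs it lies in $\Lambda t_1\Lambda$. The sum is thus
\[
2(p+1)\big(1+p\bar T(t_2)-(p+1)\bar T(t_1)\big).\qedhere
\]
\end{proof}

\subsection{Relations satisfied by Borcherds products}

\begin{lem}\label{l:sym}
For all $N\geq1$, $\mu\in A$ and $x\in V\otimes\R$,
\begin{equation}\label{e:sym}
\sum_i\epsilon_i\,\one_{L+\mu}(h_ix)=0 .
\end{equation}
Moreover, $\varphi_\mu^{R_p}=0$ for every prime $p$.
\end{lem}

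\begin{proof}
Write $x=(Y/\sqrt N,z)$. All terms of \eqref{e:sym} vanish unless $Y$ is integral and $z\in L_0+\mu$. The matrix $\alpha Y/N$ is integral if and only if $Y\Z^2\subset N\alpha^{-1}\Z^2$. As $\alpha$ varies, $N\alpha^{-1}\Z^2$ runs once over the sublattices of index $N$ in $\Z^2$.

So the positive terms count the subgroups of index $N$ in $\operatorname{coker}Y$, and the negative terms count those in $\operatorname{coker}Y^t$. These two groups are isomorphic, which proves \eqref{e:sym}.

Now let $N=p$. Replace $x$ by $h_j^{-1}x$ in \eqref{e:sym}, multiply by $\epsilon_j$, and sum over $j$. Since $h_ih_j^{-1}\in H_p$, we obtain
\[
\sum_{i,j}\epsilon_i\epsilon_j\,\one_{L_p+\mu}\big(h_ih_j^{-1}x\big)=0
\]
for all $x\in V$ that lie in $L_\ell+\mu$ for every $\ell\neq p$. These vectors are dense in $V_p$, so the identity holds on $V_p$. Replace $x$ by $\sigma x$, integrate over $\sigma\in K_p$, and apply Lemma~\ref{l:square}.
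\end{proof}

\begin{Prop}\label{p:nec}
A Borcherds product for $L$ satisfies \eqref{e:HM} for all $N$, and \eqref{e:R} for all primes $p$.
\end{Prop}

\begin{proof}
The divisor of $\Psi_L(f)\circ g$ is obtained from \eqref{e:Z} by replacing $\one_{L+\mu}(\lambda)$ with $\one_{L+\mu}(g\lambda)$, the sum being over $\lambda\in V\otimes\R$. By Lemma~\ref{l:sym}, the two sides of each relation have the same divisor.

For \eqref{e:R} we conclude by \eqref{e:koecher}. For \eqref{e:HM} we first compose both sides with $h_1^{-1}$. The elements $h_ih_1^{-1}$ are rational, so both sides become modular for a subgroup of finite index in $\Gamma$, and \eqref{e:koecher} applies again.
\end{proof}

\subsection{The characterization}

\begin{Th}\label{t:main}
Let $L$ be an even lattice of signature $(2,n)$, $n\geq3$, that splits two hyperbolic planes. Let $F$ be a non-zero meromorphic modular form for the discriminant kernel. The following are equivalent.
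\begin{enumerate}\itemsep=0pt
\item[\rm(a)] $F$ is a Borcherds product for $L$.
\item[\rm(b)] $F$ satisfies \eqref{e:HM} for some $N\geq2$.
\item[\rm(c)] $F$ satisfies \eqref{e:R} for some prime $p$.
\item[\rm(d)] $F|T$ is constant for some prime $p\nmid|A|$ and some non-zero $T\in\mathcal H_p$.
\item[\rm(e)] $F|T$ is a Borcherds product for some prime $p\nmid|A|$ and some non-zero $T\in\mathcal H_p$.
\end{enumerate}
If they hold, then $F$ satisfies \eqref{e:HM} for all $N$ and \eqref{e:R} for all $p$.
\end{Th}

\begin{proof}
By Proposition~\ref{p:nec}, (a) implies the last assertion, and hence (b), (c) and (d). Constants are Borcherds products, so (d) implies (e). By Theorem~\ref{t:bruinier}, it remains to show that each of (b), (c) and (e) forces $D=\dv F$ to be special.

For (b) this is Corollary~\ref{c:special}, applied to $S_N$.

In the other two cases, suppose that $D$ has a component $C$ that is not special. Restrict $\phi_C$ to $H_p$, and use Lemma~\ref{l:approx} to regard the restriction as a function $\phi$ on $K_p\backslash G_p$. We have $\phi(1)\neq0$, and $\phi$ is finitely supported by Theorem~\ref{t:mult}(i).

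If (e) holds, then $T\phi=0$ by Theorem~\ref{t:mult}(ii). This contradicts Lemmas~\ref{l:inj} and~\ref{l:approx}.

If (c) holds, then in the same way $R_p\phi=0$. The ring $\mathcal H_p$ may now have zero divisors, so we use positivity. With $h_i,\epsilon_i$ as above for $N=p$, define a locally constant, compactly supported function on $G_p$ by
\[
\eta(g)=\sum_i\epsilon_i\,\phi\big(h_ih_1^{-1}g\big).
\]
We compute its norm in $L^2(G_p)$. By the left invariance of Haar measure, the $K_p$-invariance of $\phi$, and Lemma~\ref{l:square},
\[
\|\eta\|^2=\sum_{i,j}\epsilon_i\epsilon_j\big\langle\bar T\big(h_ih_j^{-1}\big)\phi,\phi\big\rangle
=\frac{2(p+1)}{d_1d_2}\langle R_p\phi,\phi\rangle=0 .
\]
Hence $\eta=0$.

Let $\phi'$ be the function on $\Lambda\backslash H$ that equals $\phi_C$ on $H\cap H_p$ and vanishes elsewhere. It is non-zero and finitely supported. For $h\in H$ and any $i$, we have $h_ih\in H_p$ if and only if $h_1h\in H_p$. So $(S_p\phi')(h)$ equals $\eta(h_1h)$ if $h_1h\in H_p$, and is zero otherwise. Thus $S_p\phi'=0$, which contradicts Lemma~\ref{l:inj} for the pair $(H,\Lambda)$.
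\end{proof}

\begin{Cor}
Let $p\nmid|A|$. In the $\mathcal H_p$-module of non-zero meromorphic modular forms for $\Gamma$ modulo constants, the torsion submodule consists exactly of the Borcherds products. It is annihilated by $R_p$.
\end{Cor}

\end{document}
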